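# Sharp Cramér–Rao Bounds for Quantized Sensors with Arbitrarily Correlated Drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** In white Gaussian noise, a hard limiter retains the fraction $2/\pi$ of the Fisher information about a weak signal. In correlated noise, such as that of drifting sensors, the Fisher information is a sum over exponentially many orthants. We show that one-bit quantization then costs at least as much as one explicit level of white noise and at most as much as another. The two levels do not depend on the sample size or on the correlations, and neither can be improved. As a consequence we find the exact worst-case one-bit efficiency over all correlation matrices with smallest eigenvalue at least $\lambda$. For $\lambda>1/2$ it equals $\omega/(2\arctan\omega)$, where $\omega^2=3-2/\lambda$. For $\lambda\le1/2$ it is zero. Every quantizer with finitely many levels has the same threshold, and we determine the exponent of the loss beyond it. We apply the results to polynomial signals in networks with spatially correlated drift, and to the mean-square error and mutual information of random signals.

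## I. Introduction

### A. The cost of quantization

A sensor with limited bandwidth reports only a few bits per sample. If the measurement errors are independent, the Fisher information adds over samples and the loss is a scalar calculation. For a one-bit quantizer with its threshold at the signal level, this gives the classical factor $2/\pi$ [2], [3].

### B. Inference with correlated errors

Drift makes the errors dependent. Kar, Varshney and Palaniswami [1] found the asymptotic Cramér–Rao bound (CRB) for a polynomial signal observed at full precision in white noise and AR(1) drift. For quantized data they proposed a *Modified-CRB*, which treats the quantization error as extra white noise, and they supported it by simulation. They left spatial correlation, other quantizers and stochastic signals for future work.

The underlying question is whether quantization really costs only white noise when the errors are correlated, and if so, how much. The quantization error itself is not white. It contains harmonics of the drift, which can fall exactly on the signal.

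### C. Related work

Gastwirth and Rubin [4] showed that nonnegative serial correlation improves the efficiency of the median for a constant signal. Beran [5] showed that under long memory the loss disappears asymptotically. Dabeer and Masry [6] studied estimation from dithered signs in dependent noise.

For a general covariance, the likelihood consists of orthant probabilities with no closed form [8], [9]. The usual substitute is a lower bound on the Fisher information built from low-order moments [7], [8]. Related linearizations bound the mutual information [10]. Exact conditional-mean estimators are tractable for special correlation structures [11], [12]. The linear bound gives no efficiency guarantee that is uniform over correlations (Remark 2.2).

*Our main contribution is the optimal lower bound of white-noise form on the one-bit Fisher information, for an arbitrary covariance.* To our knowledge this bound, the resulting extension of the $2/\pi$ law, and the threshold are new.

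The companion upper bound is a form of the van Trees inequality [13], and for it we claim only sharpness. Our proof combines the Brascamp–Lieb inequality [14], Fiedler's inequality [15] and Feller's branching diffusion [16]. The two noise levels are a harmonic and an arithmetic mean, as in the classical bounds for composite materials [17].

Section II sets up the model and Section III states the main result. Sections IV and V treat networks and multi-bit quantizers. The longer proofs are in the appendices.

## II. Problem Formulation

Stack all samples of all sensors into one vector, and divide each sample by the standard deviation of its white noise:
$$z=\theta+d+w\in\mathbb R^N,\qquad y_i=Q_i(z_i).$$
We assume the following.

1. *Noise:* $w\sim\mathcal N(0,I)$.
2. *Drift:* $d\sim\mathcal N(0,K)$ is independent of $w$. The matrix $K\succeq0$ is known and otherwise arbitrary. We write $k_i=K_{ii}$, $\Sigma=K+I$ and $t=\theta+d$.
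3. *Quantizers:* each $Q_i$ reports the interval containing its input. The intervals are cut out by a nonempty, locally finite set of thresholds.

### A. Fisher information and efficiency

Let $J$ be the Fisher information matrix of $y$ about $\theta$. If $\theta$ depends on a parameter with Jacobian $X$, the CRB is $(X^TJX)^{-1}$. Without quantization, $J=\Sigma^{-1}$. The efficiency for the least favorable signal is
$$\operatorname{eff}=\min_{x\ne0}\frac{x^TJx}{x^T\Sigma^{-1}x}.$$

### B. Equivalent noise levels

Let $\ell_i(t_i)$ be the log-likelihood of $y_i$ given $t_i$. Its curvature is
$$h_i=-\ell_i''(t_i)=1-\operatorname{Var}(w_i\mid t_i,y_i)\in(0,1).$$
Define the following functions of $t_i$:
$$\bar h_i=\mathbb E[h_i\mid t_i],\qquad r_i=1/\bar h_i,\qquad v_i=\operatorname{Var}(h_i/\bar h_i\mid t_i).$$
Thus $r_i$ is the CRB for a single sample when the drift is known. Averaging over $t_i\sim\mathcal N(\theta_i,k_i)$, put
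$$s_i^-=\frac1{\mathbb E[1/r_i]},\qquad s_i^+=\mathbb E[r_i],\qquad S^\pm=\operatorname{diag}(s_i^\pm).$$

## III. Main Result: One-Bit Sensors

Let $y_i=\operatorname{sign}z_i$, with the thresholds absorbed into $\theta$. If $\phi$ and $\Phi$ are the standard normal density and distribution function, then
$$r(t)=\frac{\Phi(t)\Phi(-t)}{\phi(t)^2}=2\int_0^1\frac{e^{mt^2/2}}{1+q^2}\,dq,\qquad m=1-q^2. \tag{1}$$
To verify this classical identity, multiply by $\phi^2$, compare the values at zero, and differentiate. For standard normal $Z$ and $0\le b<1$, it gives
$$R_b(t):=\mathbb E\,r(t+\sqrt bZ)=2\int_0^1\frac{\exp\frac{mt^2}{2(1-bm)}}{(1+q^2)\sqrt{1-bm}}\,dq. \tag{2}$$
Hence $s_i^+=R_{k_i}(\theta_i)$ if $k_i<1$, and $s_i^+=\infty$ otherwise. Inverses of matrices with infinite diagonal entries are understood as limits.

### A. Optimal bounds on the Fisher information

**Theorem 1.** *For one-bit sensors, and for every $N$, $\theta$ and $K$,*
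$$(K+S^+)^{-1}\preceq J\preceq(K+S^-)^{-1}. \tag{3}$$
*Both levels are optimal, even for stationary drift. Precisely, fix $\theta_0$ and $k$, and consider $\theta=\theta_0\mathbf 1$ with all $N$ and all Toeplitz $K\succeq0$ having diagonal $k$. If $J\succeq(K+sI)^{-1}$ throughout this class, then $s\ge s^+$. If $J\preceq(K+sI)^{-1}$ throughout this class, then $s\le s^-$.*

*Proof.* The upper bound is proved in Appendix A, the lower bound in Appendices B and C, and optimality in Appendix D. ∎

*Remark 1.1: Cramér–Rao bounds.* For every design $X$, the one-bit CRB lies between the two full-precision CRBs with white-noise covariances $S^-$ and $S^+$.

*Remark 1.2: Why two means.* If a signal can be estimated from any subset of the samples, the informative samples can be favored, and the information $1/r$ is averaged. If every stretch of the record must receive equal weight in order to cancel the drift, the variance $r$ is averaged. The theorem says that no correlation structure is worse than this.

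### B. The $2/\pi$ law for correlated noise

**Theorem 2.** *Let $0<\lambda\le1$. Let $\eta(\lambda)$ be the infimum of the one-bit efficiency at $\theta=0$ over Gaussian vectors, of any dimension, whose correlation matrix is $\succeq\lambda I$. Then*
$$\eta(\lambda)=\begin{cases}\displaystyle\left[2\int_0^1\frac{dq}{1+(3-2/\lambda)q^2}\right]^{-1},&\lambda>1/2,\\[2mm]0,&\lambda\le1/2.\end{cases}$$
*The infimum is approached by a constant signal in stationary noise.*

*Proof.* Rescaling coordinates does not change the efficiency. These correlation matrices are exactly the matrices $\lambda(K+I)$ with $K\succeq0$ and $k_i=k=1/\lambda-1$. Since $s^+\ge1$, (3) gives $J\succeq\Sigma^{-1}/s^+$. Appendix D.1 shows that the factor $1/s^+$ is approached by constant signals in stationary noise, also when $s^+=\infty$. For $k<1$, the substitution $\tilde q=q/\sqrt{1-k+kq^2}$ in (2) gives
$$s^+=2\int_0^1\frac{d\tilde q}{1+(1-2k)\tilde q^2}.\qquad∎$$

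*Remark 2.1: Probabilistic form.* Equivalently, for such a centered Gaussian vector $z$ and every $a$,
$$\operatorname{Var}\big(\mathbb E[a^Tz\mid\operatorname{sign}z]\big)\ge\eta(\lambda)\operatorname{Var}(a^Tz),$$
and the constant is best possible.

*Remark 2.2: Linear processing does not suffice.* For a correlation matrix $C$, the linear (Bussgang) bound is $J\succeq(\arcsin C)^{-1}$, with the arcsine taken entrywise. Take the drift of Appendix D.1 with period three and any $\lambda<1$. Each row of $\arcsin C$ sums to
$$\tfrac N3\left[\arcsin(1-\lambda)-2\arcsin\tfrac{1-\lambda}2\right]+O(1),$$
and the bracket is positive. The linear bound on $\mathbf 1^TJ\mathbf 1$ therefore stays bounded as $N\to\infty$. For $\lambda>1/2$, Theorem 2 shows that the true value has order $N$.

### C. Numerical values

At $\theta=0$, inequality (11) below gives $s^-\ge\frac\pi2\sqrt{1+(2-4/\pi)k}$. The table evaluates the closed forms.

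| Drift variance $k$ | 0 | 0.1 | 0.25 | 0.5 | 0.9 |
|---|---|---|---|---|---|
| Lower bound on $s^-$ | 1.571 | 1.627 | 1.708 | 1.834 | 2.020 |
| $s^+$ | 1.571 | 1.632 | 1.741 | 2 | 3.228 |
| Worst-case efficiency | 0.637 | 0.613 | 0.574 | 0.5 | 0.310 |

For example, at $k=0.25$ every one-bit CRB is determined to within 2%, whatever the correlations.

## IV. Multiple Sensors

### A. Polynomial signals

Suppose that $M$ one-bit sensors with fixed thresholds observe $\sum_{p=0}^P\beta_p(n/T)^p$ at times $n=1,\dots,T$. Let $a\in\mathbb R^M$ contain the reciprocals of their noise standard deviations.

Assume that the normalized drift vectors $d_n\in\mathbb R^M$ are stationary, with absolutely summable covariances and with variances below one. Any spatial correlation is allowed. Put $\Psi=\sum_{l\in\mathbb Z}\operatorname{Cov}(d_l,d_0)$, and let $S^\pm(u)$ be the $M\times M$ matrices of noise levels at time $uT$.

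**Proposition 3.** *As $T\to\infty$, the Fisher information $J_\beta$ about $\beta$ satisfies $A^+-o(1)I\preceq J_\beta/T\preceq A^-+o(1)I$, where*
$$A^\pm_{pp'}=\int_0^1u^{p+p'}\,a^T\big(\Psi+S^\pm(u)\big)^{-1}a\,du.$$

*Proof.* The column $X_p$ has blocks $(n/T)^pa$. Let $b$ have blocks $(n/T)^p(\Psi+S^\pm(n/T))^{-1}a$. Uniform continuity in $n/T$ and summability of the covariances give $|(K+S^\pm)b-X_p|=o(\sqrt T)$. Since $K+S^\pm\succeq I$, also $|(K+S^\pm)^{-1}X_p-b|=o(\sqrt T)$. Now apply (3) and pass to the limit in the Riemann sums. ∎

### B. AR(1) drift is extremal

Consider one sensor with the stationary AR(1) drift of [1], with correlation $\rho$ and innovation variance $\gamma$. Then
$$k=\frac\gamma{1-\rho^2},\qquad\Psi=\frac\gamma{(1-\rho)^2}=k\,\frac{1+\rho}{1-\rho}.$$
At full precision, the drift multiplies the first-order CRB by $1+\Psi$ [1]. For one-bit data at a constant operating level and $k<1$, Proposition 3 places the factor between $s^-+\Psi$ and $s^++\Psi$. Slow drift attains the larger value.

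**Proposition 4.** *Fix $k>0$ and $\theta=\theta_0\mathbf 1$. Let $x_n$ be a fixed nonzero polynomial evaluated at $n/N$. Then*
$$\lim_{\rho\uparrow1}\ \liminf_{N\to\infty}\left(\frac{|x|^2}{x^TJx}-\Psi\right)=s^+,$$
*and the same holds with $\limsup$. This includes the case $s^+=\infty$.*

*Proof.* See Appendix D.3. ∎

### C. Stochastic signals

Now let $y=\operatorname{sign}(\theta+Vg+w)$, where $g\sim\mathcal N(0,I)$ is to be estimated, and put $K=VV^T$. This model covers Gaussian signals together with their drift, one-bit MIMO channels, and Bayesian probit regression.

**Proposition 5.** *For every $V$ whose rows have norm less than one,*
$$\big(I+V^T(S^-)^{-1}V\big)^{-1}\preceq\mathbb E\operatorname{Cov}(g\mid y)\preceq\big(I+V^T(S^+)^{-1}V\big)^{-1}.$$
*The mutual information satisfies*
$$\tfrac12\log\det\big(I+(S^+)^{-1}K\big)\le\mathcal I(g;y)\le\tfrac12\log\det\big(I+(S^-)^{-1}K\big).$$

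*Proof.* We have $\mathbb E[g\mid y]=V^T\nabla_\theta\log\mathbb P(y)$, so $\mathbb E\operatorname{Cov}(g\mid y)=I-V^TJV$. The first claim follows from (3) and the matrix inversion lemma.

Next realize $Vg$ as $B(1)$, where $B$ is a Brownian motion with covariance $K$. Itô's formula for the entropy of $\mathbb P(y\mid B(u))$ gives
$$\mathcal I(g;y)=\tfrac12\int_0^1\mathbb E\operatorname{tr}(KJ_u)\,du,$$
where $J_u$ is the Fisher information at mean $\theta+B(u)$ and drift covariance $(1-u)K$.

Apply (3) to $J_u$. Its noise levels satisfy $\mathbb ES_u^+=S^+$ and $\mathbb E(S_u^-)^{-1}=(S^-)^{-1}$. Matrix inversion is convex and the function (5) below is concave, so
$$((1-u)K+S^+)^{-1}\preceq\mathbb EJ_u\preceq((1-u)K+S^-)^{-1}.$$
Integrating in $u$ completes the proof. ∎

## V. Multi-Bit Quantizers

**Proposition 6.** *For arbitrary quantizers, $J\preceq(K+S^-)^{-1}$. Moreover, let $\psi_i=\psi_i(t_i,y_i)$ be square integrable with mean one. Then $J\succeq(K+\operatorname{diag}(s_i))^{-1}$, where*
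$$s_i=\mathbb E[\psi_i^2/h_i]+k_i\,\mathbb E\operatorname{Var}(\psi_i\mid t_i)+\|K\|\operatorname{Var}\big(\mathbb E[\psi_i\mid t_i]\big). \tag{4}$$
*In particular, $\psi_i=h_i/\bar h_i$ gives $s_i=s_i^++k_i\mathbb Ev_i\le(1+k_i)s_i^+$.*

*Proof.* See Appendix A. ∎

*Remark 6.1: Validity of the Modified-CRB.* Take a uniform quantizer with step $\Delta\le1$ and no saturation. Suppose that the midpoint of the observed cell is $t_i+\mu$. Then $w_i-\mu$ has conditional density proportional to $e^{-\mu u-u^2/2}$ on $|u|\le\Delta/2$.

Its variance is at most $\Delta^2/4$ and is even in $\mu$. By Taylor expansion it equals $\Delta^2/12+O(\Delta^4(1+\mu^2))$. Since $\mathbb E\mu^2$ is bounded, Proposition 6 with $\psi_i=1$ gives
$$\big\|J^{-1}-\Sigma-\tfrac{\Delta^2}{12}I\big\|=O(\Delta^4),$$
with an absolute constant. Thus the proposal of [1] is correct for fine quantization without saturation, uniformly over all drifts, including random walks.

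Saturation changes this. Fix a quantizer $Q$ with finitely many levels, an operating point $\theta=\theta_0\mathbf 1$ and a variance $k$. Let $\eta_Q(\Lambda)$ be the infimum of the efficiency over all $N$ and all $K$ with diagonal $k$ and $\|K\|\le\Lambda$.

**Theorem 7.** *If $k<1$, then $s^+<\infty$ and*
$$\frac1{(1+k)s^+}\le\eta_Q(\infty)\le\frac1{s^+}.$$
*If $k>1$, then $\eta_Q(\Lambda)=\Lambda^{-(1-1/k)+o(1)}$ as $\Lambda\to\infty$.*

*Proof.* See Appendix D.4. ∎

## VI. Conclusion

We have determined the best and worst white-noise equivalents of one-bit quantization over all Gaussian correlation structures. When the drift variance is below the noise variance, any finite quantizer retains a fixed fraction of the information about every signal. When it is above, no finite quantizer has such a guarantee. For more than two levels, the exact worst-case efficiency is determined here only to within the factor $1+k$.

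## Appendix A: Two Variational Inequalities

Write $K=VV^T$ and $d=Vg$, with $g$ standard normal. Fix $x\in\mathbb R^N$. For $c\in[0,\infty)^N$ and $C=\operatorname{diag}(c)$, define
$$F(c)=\min_\zeta\Big\{|\zeta|^2+\sum_ic_i(x-V\zeta)_i^2\Big\}=x^T(C-CGC)x=x^T(K+C^{-1})^{-1}x, \tag{5}$$
where $G=V(I+V^TCV)^{-1}V^T\preceq K$. The residual at the minimum is $e=x-GCx$. The function $F$ is concave and smooth on the closed orthant, with
$$\partial_iF=e_i^2,\qquad\partial_i\partial_jF=-2e_ie_jG_{ij}. \tag{6}$$

The score of $y$ in the direction $x$ is $\mathbb E[x^T\ell'\mid y]$, where $\ell'=(\ell_i'(t_i))_i$. Given $g$, the $\ell_i'$ are independent, with mean zero and variance $\bar h_i$.

**Lemma 1.** $x^TJx\ge\mathbb EF(h)$.

*Proof.* Put $H=\operatorname{diag}(h)$. By the law of total variance,
$$x^TJx=\mathbb E\,x^THx-\mathbb E\operatorname{Var}(x^T\ell'\mid y).$$
The Brascamp–Lieb inequality [14] states that, under a density proportional to $e^{-U}$ with $\nabla^2U\succ0$,
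$$\operatorname{Var}f\le\mathbb E\big[\nabla f^T(\nabla^2U)^{-1}\nabla f\big].$$
For the law of $g$ given $y$, we have $\nabla^2U=I+V^THV$ and $\nabla(x^T\ell')=-V^THx$. Substitute these and use (5). ∎

**Lemma 2.** *For every Lipschitz vector field $\zeta(g)$,*
$$x^TJx\le\mathbb E\Big[|\zeta|^2+\operatorname{tr}\big((\nabla\zeta)^2\big)+\sum_i\bar h_i(x-V\zeta)_i^2\Big].$$

*Proof.* Let $\delta=g^T\zeta-\operatorname{div}\zeta$. Gaussian integration by parts gives
$$\mathbb E[\delta\mid y]=\mathbb E[(V\zeta)^T\ell'\mid y],\qquad\mathbb E\delta^2=\mathbb E\big[|\zeta|^2+\operatorname{tr}((\nabla\zeta)^2)\big].$$
The score is therefore the conditional expectation of $\delta+(x-V\zeta)^T\ell'$. These two summands are orthogonal, and conditional expectation decreases the second moment. ∎

*Proof of Proposition 6.* Minimizing over constant $\zeta$ in Lemma 2 gives $J\preceq(K+S^-)^{-1}$.

For a fixed vector $b$, let $\tilde b_i=b_i\psi_i$. Then $F(h)\ge2x^T\tilde b-\tilde b^T(K+H^{-1})\tilde b$. Writing $\circ$ for the entrywise product and taking expectations,
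$$\mathbb EF(h)\ge2x^Tb-b^TKb-b^T(K\circ\operatorname{Cov}\psi)b-\sum_ib_i^2\,\mathbb E[\psi_i^2/h_i].$$
By conditional independence, $\operatorname{Cov}\psi=\operatorname{diag}(\mathbb E\operatorname{Var}(\psi_i\mid t_i))+\Gamma$, where $\Gamma=\operatorname{Cov}\mathbb E[\psi\mid t]$. The Schur product theorem gives $K\circ\Gamma\preceq\|K\|\,I\circ\Gamma$. Maximize over $b$ and apply Lemma 1. Finally, $v_i\le r_i$ because $h_i^2\le h_i$. ∎

## Appendix B: Proof of the Lower Bound in Theorem 1

Discarding samples decreases $J$, so we may assume that all $k_i<1$. By Lemma 1 it suffices to prove
$$\mathbb EF(h)\ge F(1/s^+),$$
where the reciprocal is entrywise.

Two effects compete. Fluctuation of $r(t_i)$ about its mean increases $\mathbb EF$, by convexity of matrix inversion. Fluctuation of $h_i$ about $\bar h_i$ decreases it, by concavity of $F$. We show that the first effect compensates for a certain artificial noise, and that this noise is more damaging than the fluctuation of $h_i$.

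Put $\kappa=2-4/\pi$, $\chi(t)=tr'(t)$ and $\tau_0(t)=\frac\kappa2(r(t)-r(0))$. The following scalar facts are proved in Appendix C.

**Lemma 3.** *For the one-bit quantizer:*

- *(a) $h\ge\kappa\bar h$.*
- *(b) $(R_b')^2/R_b\ge\kappa\chi$ for $0\le b<1$.*
- *(c) The function $\chi$ is nonnegative and convex, and $\kappa\int_0^1\chi(\theta+u(t-\theta))\,du\ge\tau_0(t)$ for all real $\theta,t$.*
- *(d) $v/\kappa\le\tau_0/(1+3\bar h\tau_0)$.*

**Step 1: A submartingale.** Let $B$ be a Brownian motion with covariance $K$, and let $t=\theta+B(1)$. For $0\le u\le1$, put
$$D_i(u)=R_{k_i(1-u)}(\theta_i+B_i(u)),\qquad a_i(u)=(\log R_{k_i(1-u)})'(\theta_i+B_i(u)).$$
Then $dD_i=D_ia_i\,dB_i$, $D_i(0)=s_i^+$ and $D_i(1)=r(t_i)$.

Let $W_1,\dots,W_N$ be standard Brownian motions, independent of each other and of $B$. Let $Y_i\ge0$ solve
$$dY_i=|a_i|\sqrt{D_iY_i}\,dW_i,\qquad Y_i(0)=1.$$
Given $B$, the variables $Y_i(1)$ are independent Feller diffusions evaluated at the finite times
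$$\tau_i=\int_0^1D_ia_i^2\,du.$$
By Itô's formula, their conditional mean, variance and third central moment are $1$, $\tau_i$ and $\frac32\tau_i^2$. In particular $\mathbb EY_i(1)=1$, so $Y_i$ is a uniformly integrable martingale on $[0,1]$.

Set $c_i=Y_i/D_i$. Then
$$dc_i=c_ia_i^2k_i\,du-c_ia_i\,dB_i+|a_i|\sqrt{c_i}\,dW_i.$$
Evaluate $e$ and $G$ at $c(u)$, and put $\alpha_i=a_ie_i$. By (6), the $du$ coefficient of $dF(c(u))$ is
$$\sum_i\alpha_i^2c_i(k_i-G_{ii})-\sum_{i,j}\alpha_i\alpha_jc_ic_jK_{ij}G_{ij}. \tag{7}$$

Let $A=I+C^{1/2}KC^{1/2}$, so that $C^{1/2}GC^{1/2}=I-A^{-1}$. Then (7) equals
$$\sum_i\alpha_i^2\big(A_{ii}+(A^{-1})_{ii}-2\big)-\alpha^T\big[(A-I)\circ(I-A^{-1})\big]\alpha=\alpha^T(A\circ A^{-1}-I)\alpha.$$
This is nonnegative by Fiedler's inequality [15]. Indeed, with $E=A^{1/2}\operatorname{diag}(\alpha)A^{-1/2}$,
$$\alpha^T(A\circ A^{-1})\alpha=\operatorname{tr}(E^TE)\ge\operatorname{tr}(E^2)=|\alpha|^2.$$

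Thus $F(c(u))$ is a local submartingale. Since $D_i\ge1$, we have $0\le F(c(u))\le\sum_ix_i^2Y_i(u)$, so it is a true submartingale. Therefore
$$F(1/s^+)\le\mathbb EF(c(1)),\qquad c_i(1)=\bar h_iY_i(1). \tag{8}$$

**Step 2: The loss caused by $Y$.** From now on, evaluate $e$ and $G$ at $c=\bar h$. Put $\Omega=I+V^T\operatorname{diag}(\bar h)V$ and $\omega_i=e_i^2G_{ii}\bar h_i^2$. All of these are functions of $t$. Expanding (5) about its minimizer gives
$$F(\bar h+\Delta)-F(\bar h)=\min_\xi\Big\{\xi^T\Omega\xi+\sum_i\Delta_i\big(e_i-(V\xi)_i\big)^2\Big\}. \tag{9}$$

Take $\Delta_i=\bar h_i(Y_i(1)-1)$, and use the trial vector
$$\xi=\Omega^{-1}V^T(\lambda_i\Delta_ie_i)_i,\qquad\lambda_i=\big(1+\tfrac32\bar h_i\tau_i\big)^{-1}.$$
Given $B$, the $\Delta_i$ are independent and centered, so only diagonal second and third moments survive. Hence
$$F(\bar h)-\mathbb E[F(c(1))\mid B]\ge\sum_i\omega_i\tau_i\Big[2\lambda_i-\lambda_i^2\big(1+\tfrac32G_{ii}\bar h_i\tau_i\big)\Big]\ge\sum_i\omega_iL_i(\tau_i),$$
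where $L_i(\tau)=\tau/(1+\frac32\bar h_i\tau)$. The last inequality uses $G_{ii}\le k_i<1$.

**Step 3: The loss caused by the bits.** Now take $\Delta=h-\bar h$ in (9). By Lemma 3(a),
$$\xi^T\Omega\xi+\sum_i\Delta_i(V\xi)_i^2\ge\kappa\,\xi^T\Omega\xi.$$
Minimizing the resulting quadratic gives
$$F(h)-F(\bar h)\ge\sum_i\Delta_ie_i^2-\frac1\kappa\sum_{i,j}\Delta_ie_iG_{ij}\Delta_je_j.$$
Given $t$, the $\Delta_i$ are independent and centered, with variances $\bar h_i^2v_i$. Therefore
$$F(\bar h)-\mathbb E[F(h)\mid t]\le\sum_i\omega_iv_i/\kappa.$$

**Step 4: Comparison of the losses.** Write
$$\theta_i+B_i(u)=\theta_i+u(t_i-\theta_i)+\beta_i(u).$$
The Brownian bridge $\beta_i$ is symmetric and independent of the entire vector $t$. Let $\tau_i^*$ be the value of $\tau_i$ when $\beta_i$ is replaced by $-\beta_i$. Since $D_ia_i^2=(R')^2/R$, Lemma 3(b) and (c) give $\tau_i+\tau_i^*\ge2\tau_0(t_i)$.

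The function $L_i$ is increasing and subadditive. Using Lemma 3(d),
$$\mathbb E[L_i(\tau_i)\mid t]\ge\tfrac12L_i(2\tau_0(t_i))=\frac{\tau_0(t_i)}{1+3\bar h_i\tau_0(t_i)}\ge\frac{v_i}\kappa. \tag{10}$$
Steps 2 and 3, together with (10), give $\mathbb EF(c(1))\le\mathbb EF(h)$. Combining this with (8) completes the proof. ∎

## Appendix C: Proof of Lemma 3

Put $p=t^2/2$. By (1), $d\log r/dp$ is the mean of $m$ under the density proportional to $e^{mp}/(1+q^2)$. At $p=0$ this mean is $\kappa$. Reweighting by an increasing function of $m$ can only increase it. Writing $\nu=1-d\log r/dp$, we obtain
$$0<\nu\le1-\kappa,\qquad r(t)\ge r(0)e^{\kappa p}. \tag{11}$$

*(a)* The score is $(\mathbb 1_{\{y=1\}}-\Phi(t))/(r\phi)$. Differentiating it gives
$$\frac h{\bar h}=1-\big(\mathbb 1_{\{y=1\}}-\Phi(t)\big)\frac{t\nu}{\phi(t)},\qquad\text{and so}\qquad v=rt^2\nu^2. \tag{12}$$
For $t\ge0$, the inequality $t\Phi(-t)\le\phi(t)$ yields $h/\bar h\ge1-\nu\ge\kappa$. The case $t<0$ is symmetric.

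*(b)* Differentiating (1) and (2) shows that $|R_b'|\ge|r'|$. Moreover, $R_b'/(tR_b)$ is the mean of $m/(1-bm)\ge m$ under a density proportional to an increasing function of $m$ divided by $1+q^2$. Hence $|R_b'|/R_b\ge\kappa|t|$. Multiply the two inequalities.

*(c)* The function $r$ is an even power series with positive coefficients, and $\chi$ is obtained by multiplying the coefficient of $t^{2j}$ by $2j$. This proves nonnegativity and convexity. It remains to show that
$$\int_0^1(\theta+u(t-\theta))^{2j}\,du\ge\frac{t^{2j}}{4j},\qquad j\ge1.$$
By scaling, take $t=1$. For $\theta\ge0$ the integral is at least $1/(2j+1)$. For $\theta=-a<0$ it equals $(1+a^{2j+1})/((2j+1)(1+a))$, and the claim becomes
$$2j\Big(1-\frac1{2j}\Big)+4j\,a^{2j+1}\ge(2j+1)a.$$
This follows from the arithmetic–geometric mean inequality for $2j+1$ terms, since $(1-\frac1{2j})^{2j}\ge\frac14$.

*(d)* We first prove
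$$(3.4+1.4p)\,\nu\le1. \tag{13}$$
Write $r=\sum_jb_jp^j/j!$, where $b_j=2\int_0^1(1-q^2)^j(1+q^2)^{-1}dq$. Then $r-(3.4+1.4p)\nu r=\sum_j\varepsilon_jp^j/j!$, with
$$\varepsilon_j=b_j-3.4(b_j-b_{j+1})-1.4j(b_{j-1}-b_j).$$
The last term is absent for $j=0$.

The mean of $q^2$ under the weight $(1-q^2)^j$ is $1/(2j+3)$, and the decreasing factor $(1+q^2)^{-1}$ lowers it. Thus $b_j-b_{j+1}\le b_j/(2j+3)$. Applied at $j-1$, this also gives $2j(b_{j-1}-b_j)\le b_j$. For $j\ge5$ we conclude that
$$\varepsilon_j\ge b_j(1-3.4/13-0.7)>0.$$

The recursion $b_{j+1}=2b_j-2\int_0^1(1-q^2)^jdq$, with $b_0=\pi/2$, gives the following values to six decimals:
$$b_0,\dots,b_5=1.570796,\ 1.141593,\ 0.949852,\ 0.833037,\ 0.751789,\ 0.690879.$$
Hence
$$\sum_j\varepsilon_j\frac{p^j}{j!}\ge0.111-0.112p+0.007p^2+0.011p^3+0.003p^4.$$
This polynomial is convex on $p\ge0$, and its tangent at $p=1.4$ exceeds $0.002+0.005p$. This proves (13).

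Both sides of (d) vanish at $t=0$. For $t\ne0$, (12) shows that (d) is equivalent to $t^2\nu^2(r/\tau_0+3)\le\kappa$. Use (11), the inequality $u/(1-e^{-u})\le1+u/2+u^2/12$, and $\kappa=0.72676\ldots$ to obtain
$$t^2\Big(\frac r{\tau_0}+3\Big)\le\frac{4p}{\kappa(1-e^{-\kappa p})}+6p\le\frac4{\kappa^2}+\Big(6+\frac2\kappa\Big)p+\frac{p^2}3\le\kappa\,(10.43+12.05p+0.46p^2).$$
The last quadratic is less than $(3.4+1.4p)^2$, because the difference $1.13-2.53p+1.5p^2$ has negative discriminant. Now apply (13). ∎

## Appendix D: Extremal Drifts

If $k=0$, then $J=I/r(\theta_0)$ and the optimality claims are immediate. Assume that $k>0$. Expectations of scalar functions below refer to $t\sim\mathcal N(\theta_0,k)$.

### 1. Optimality of $s^+$

This construction applies to any finite quantizer. Let $N=nT$ with $n\ge2$, and put $k'=kn/(n-1)$. Let $\Pi$ be the projection of $\mathbb R^n$ orthogonal to the constants. Let $d$ consist of $T$ repetitions of $\sqrt{k'}\,\Pi g$. Then $K$ is Toeplitz with diagonal $k$, and
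$$\|K\|=k'T,\qquad K\mathbf 1=0,\qquad\mathbf 1^T(K+sI)^{-1}\mathbf 1=N/s.$$

Let $f\ge0$ be bounded and Lipschitz, with $\mu=\mathbb Ef>0$. In Lemma 2 take
$$x=\mu\mathbf 1,\qquad\zeta=-\frac1{\sqrt{k'}}\,\Pi\,(f(t_j))_{j\le n}.$$
Then $|\zeta|^2\le k^{-1}\sum_{j\le n}f(t_j)^2$ and $\nabla\zeta=-\Pi\operatorname{diag}(f'(t_j))\Pi$. Also
$$(x-V\zeta)_i=f(t_i)+\mu-\frac1n\sum_{j\le n}f(t_j).$$
The average on the right has variance $O(1/n)$, by the Gaussian Poincaré inequality. Therefore
$$\limsup_{n\to\infty}\frac{\mathbf 1^TJ\mathbf 1}N\le\frac{\mathbb E[f^2/r]+T^{-1}\,\mathbb E[f^2/k+(f')^2]}{(\mathbb Ef)^2}. \tag{14}$$

Take $f=\min(r,L)$. It is Lipschitz because $r$ is smooth and tends to infinity (see (15)), and it satisfies $\mathbb E[f^2/r]\le\mathbb Ef$. Letting $T\to\infty$ and then $L\to\infty$ shows that the infimum of $\mathbf 1^TJ\mathbf 1/N$ over these drifts is at most $1/s^+$. This proves the optimality of $s^+$, and the upper bound $1/s^+$ in Theorems 2 and 7.

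### 2. Optimality of $s^-$

Take $K=k\mathbf 1\mathbf 1^T$, $N$ even and $x_i=(-1)^i$. Then $x^T(K+sI)^{-1}x=N/s$. By Lemma 1 and (5),
$$x^TJx\ge\mathbb E\min_u\sum_ih_i(x_i-u)^2=\mathbb E\Big[\sum_ih_i-\frac{(\sum_ih_ix_i)^2}{\sum_ih_i}\Big].$$
Given the drift, the $h_i$ are independent and identically distributed in $(0,1)$. The law of large numbers and bounded convergence give $\liminf x^TJx/N\ge\mathbb Eh_1=1/s^-$. This completes the proof of Theorem 1. ∎

### 3. Proof of Proposition 4

The upper bound follows from Proposition 3 when $k<1$, and is vacuous otherwise.

For the lower bound, take $f=\min(r,L)$, $\mu=\mathbb Ef$, $b=x/(\Psi+\mu)$ and $l=\lceil(1-\rho)^{-1/2}\rceil$. Define
$$W_n=\frac1l\sum_{j=0}^{l-1}\big(f(t_{n-j})-\mu\big),\qquad U_n=b_n(\Psi-W_n),$$
omitting terms with nonpositive index. Apply Lemma 2 with $V=K^{1/2}$ and $\zeta=V^{-1}U$. Then $x_n-U_n=b_n(\mu+W_n)$, and
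$$|\zeta|^2=\frac{U_1^2}k+\sum_{n<N}\frac{(U_{n+1}-\rho U_n)^2}{k(1-\rho^2)}.$$

Let $C$ denote constants that depend only on $f$ and $k$. Since $\mathbb E(t_n-t_{n-j})^2\le2kj(1-\rho)$, for $n\ge l$ we have
$$\mathbb E\big(\mu+W_n-f(t_n)\big)^2\le Cl(1-\rho),\qquad\frac{\mathbb E(W_{n+1}-\rho W_n)^2}{1-\rho^2}\le C\Big(\frac1l+1-\rho\Big).$$
The matrix $\nabla\zeta$ is similar to $\nabla_tU$, so $\operatorname{tr}((\nabla\zeta)^2)\le\|\nabla_tU\|_F^2\le C|b|^2/l$.

Using $\mathbb EW_n=0$, $b_{n+1}-b_n=O(1/N)$ and $\mathbb E[f^2/r]\le\mu$, we obtain, as $N\to\infty$,
$$x^TJx\le|b|^2\big(\Psi+\mu+\epsilon+o(1)\big),\qquad\epsilon=C(1-\rho)^{1/4}.$$
Hence $\liminf_N|x|^2/x^TJx\ge\Psi+\mu-\epsilon$. Let $\rho\uparrow1$ and then $L\to\infty$. ∎

### 4. Proof of Theorem 7

For every finite quantizer,
$$\log r(t)=t^2/2+O(1+|t|). \tag{15}$$
For the upper bound on $r$, keep only one threshold and use (1). For the lower bound, let $a$ be the largest threshold and let $t>a$. Revealing $z$ exactly whenever $z\le a$ can only add information, so
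$$\bar h(t)\le\mathbb E[w^2;\,w\le a-t]+\frac{\phi(t-a)^2}{\Phi(t-a)}.$$
The left tail is handled in the same way.

If $k<1$, (15) gives $s^+<\infty$. The two bounds then follow from Proposition 6 and Appendix D.1.

Now let $k>1$, and put $L=\sqrt{2\log\Lambda}$. In (4) take
$$\psi=\frac h{\bar h}\cdot\frac{\mathbb 1_{\{|t|\le L\}}}{\mathbb P(|t|\le L)}.$$
Since $v\le r$, for large $\Lambda$ the resulting level is at most a constant times
$$\mathbb E[r;\,|t|\le L]+\Lambda\,\mathbb P(|t|>L)=\Lambda^{1-1/k+o(1)}.$$
This gives the lower bound on $\eta_Q(\Lambda)$.

For the upper bound, use (14) with $T=\lfloor\Lambda/(2k)\rfloor$ and $f(t)=(1-|t-L|)_+$. Then $\|K\|\le\Lambda$. Each of $\mathbb Ef$, $\mathbb Ef^2$ and $\mathbb E(f')^2$ equals $\Lambda^{-1/k+o(1)}$, and (15) gives $\mathbb E[f^2/r]=\Lambda^{-1-1/k+o(1)}$. The right side of (14) is therefore $\Lambda^{-1+1/k+o(1)}$. ∎

## References

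[1] S. Kar, P. K. Varshney and M. Palaniswami, "Cramér–Rao bounds for polynomial signal estimation using sensors with AR(1) drift," *IEEE Trans. Signal Process.*, vol. 60, 2012. arXiv:1205.6903.

[2] J. H. Van Vleck and D. Middleton, "The spectrum of clipped noise," *Proc. IEEE*, vol. 54, 1966.

[3] A. Ribeiro and G. B. Giannakis, "Bandwidth-constrained distributed estimation for wireless sensor networks, Part I: Gaussian case," *IEEE Trans. Signal Process.*, vol. 54, 2006.

[4] J. L. Gastwirth and H. Rubin, "The behavior of robust estimators on dependent data," *Ann. Statist.*, vol. 3, pp. 1070–1100, 1975.

[5] J. Beran, "M-estimators of location for Gaussian and related processes with slowly decaying serial correlations," *J. Amer. Statist. Assoc.*, vol. 86, pp. 704–708, 1991.

[6] O. Dabeer and E. Masry, "Multivariate signal parameter estimation under dependent noise from 1-bit dithered quantized data," *IEEE Trans. Inf. Theory*, vol. 54, pp. 1637–1654, 2008.

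[7] M. Stein, A. Mezghani and J. A. Nossek, "A lower bound for the Fisher information measure," arXiv:1306.2607.

[8] M. S. Stein, "Sensitivity analysis for binary sampling systems via quantitative Fisher information lower bounds," arXiv:1512.03473.

[9] N. E. Rosenthal and J. Tabrikian, "MCRB for parameter estimation from one-bit quantized and oversampled measurements," arXiv:2503.22860.

[10] A. Mezghani and J. A. Nossek, "Capacity lower bound of MIMO channels with output quantization and correlated noise," *Proc. IEEE ISIT*, 2012.

[11] B. Fesl, M. Koller and W. Utschick, "On the mean square error optimal estimator in one-bit quantized systems," *IEEE Trans. Signal Process.*, vol. 71, pp. 1968–1980, 2023.

[12] M. Ding, P. Dharmawansa, I. Atzeni and A. Tölli, "The effect of noise correlation on MMSE channel estimation in one-bit quantized systems," arXiv:2601.12482.

[13] R. D. Gill and B. Y. Levit, "Applications of the van Trees inequality: a Bayesian Cramér–Rao bound," *Bernoulli*, vol. 1, 1995.

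[14] H. J. Brascamp and E. H. Lieb, "On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation," *J. Funct. Anal.*, vol. 22, 1976.

[15] M. Fiedler, "Über eine Ungleichung für positiv definite Matrizen," *Math. Nachr.*, vol. 23, 1961.

[16] W. Feller, "Diffusion processes in genetics," *Proc. Second Berkeley Symp. Math. Statist. Probab.*, 1951.

[17] G. W. Milton, *The Theory of Composites*. Cambridge University Press, 2002.
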